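\documentclass[a4paper,fleqn,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sH}{\mathsf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{On the downstream buffer of a tandem queue fed by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two fluid queues in series, with service rates $c_1>c_2$, are fed by a fractional
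Brownian motion with Hurst parameter $H\in(\frac12,1)$. For all values of the rates we
find the exact tail asymptotics of the stationary content $Q$ of the second buffer.
If $c_1$ exceeds an explicit threshold, the first node does not affect the asymptotics.
At the threshold it halves them. Below the threshold, with $n=u^{1-H}$,
\[
\PP(Q>u)\sim C\,n^{\frac1H-2-\frac{(2H+1)^2}{12}}
\exp\Big(-In^2-Kn^{\frac1{1+H}}\Big),\qquad u\to\infty,
\]
for positive constants $C,I,K$. The same holds for the low-priority buffer of a
two-class priority queue.
\end{abstract}
\maketitle

\section{Introduction}

Fractional Brownian motion (fBm) with $H>\frac12$ is the usual model for aggregated
traffic with long range dependence \cite{Nor}. Overflow probabilities of a single node
fed by such traffic are well understood. For networks, even with two nodes, much less
is known.

Let $B_H,\tilde B_H$ be independent standard fBm's, let $\sigma\ge0$ and $c_1>c_2>0$,
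and put $X=B_H+\sigma\tilde B_H$. We study
\begin{equation}\label{eq:Q}
Q=\bar Q-\sup_{t\ge0}\big(B_H(t)-c_1t\big),\qquad
\bar Q=\sup_{t\ge0}\big(X(t)-c_2t\big).
\end{equation}
For $\sigma=0$, $Q$ has the law of the stationary content of the second node of a
\emph{tandem queue} with input $B_H$ and rates $c_1,c_2$. For $\sigma>0$ it has the law
of the low-priority content of a \emph{priority queue}. There $c_1$ is the capacity
left on average by the high-priority class, and $c_2$ is the capacity left by both
classes; see \cite{MvU}. In both models $\bar Q$ is the total content, for which
H\"usler and Piterbarg \cite{HP} proved
\begin{equation}\label{eq:HP}
\PP(\bar Q>u)\sim \frac{\mathcal H^{\sup}_{B_H}}{2^{1/(2H)}}
\sqrt{\frac{2\pi}{H(1-H)}}\;z^{\frac1H-1}\Psi(z),\qquad
z=\frac{c_2^Hu^{1-H}}{H^H(1-H)^{1-H}\sqrt{1+\sigma^2}}.
\end{equation}
Here $\mathcal H^{\sup}_{B_H}$ is Pickands' constant and $\Psi$ is the standard normal
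tail.

Brownian and L\'evy-driven tandems can be solved by Markovian methods \cite{LM,DDR}.
For other Gaussian inputs the results we know of are logarithmic. Mandjes and van
Uitert \cite{MvU} bounded the decay rate of $\PP(Q>u)$ and found a threshold for $c_1$
above which it is the decay rate of $\PP(\bar Q>u)$. Mandjes, Mannersalo and Norros
\cite{MMN}, building on \cite{MMNU}, described the most probable paths below the
threshold. Finding the exact asymptotics for Gaussian-driven tandems was posed as an
open problem by D\k{e}bicki \cite{Deb}. We solve this problem for fBm with any
$H\in(\frac12,1)$ and any rates.

Our starting point is the idea of D\k{e}bicki and Kosi\'nski \cite{DK}. They observed
that the change of measure behind Pickands' lemma works for functionals $\Phi$ other
than the supremum, where it produces constants of the form $\EE\exp\Phi$. For an
inf--sup functional the constant splits into a supremum factor and an infimum factor.
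In their problem the infimum factor tends to one, because $H>\frac12$. The variable
\eqref{eq:Q} is a sup--inf functional, and we prove the same splitting for it. For
large $c_1$ the infimum factor again tends to one. For small $c_1$ it involves a
growing number of correlation lengths, and our main task is to evaluate it up to a
factor $1+o(1)$.

This is a question about high minima of non-smooth Gaussian processes. The leading
exponential term is given by an optimal measure \cite{AMS}, and limit laws for the
overshoot and for the location of the minimum were found in \cite{HN}. Recently
D\k{e}bicki, Hashorva and Novikov \cite{DHN} obtained exact asymptotics for finite
contact sets, and the order of the logarithmic correction for fBm with $H<\frac12$.
We need exact asymptotics when the contact set is an interval with two free ends.

\emph{Structure of the paper:}
Section~\ref{s:not} fixes the notation. The infimum factor is evaluated in
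Lemma~\ref{lem:main} (Section~\ref{s:lem}). Theorem~\ref{thm:main}
(Section~\ref{s:thm}) gives the asymptotics of $\PP(Q>u)$. The proofs are in
Sections~\ref{s:p1} and~\ref{s:p2}.

\section{Notation}\label{s:not}

Throughout, $H\in(\frac12,1)$ and $s=H+\frac12\in(1,\frac32)$. The covariance of $B_H$
is $\Gamma_H(r,v)=\frac12(|r|^{2H}+|v|^{2H}-|r-v|^{2H})$. The letters
$C,c,\varepsilon$ stand for positive constants that may change from line to line.

Let $\TT=\RR/8\mathbb Z$. We write $\sH^j$ for the Sobolev spaces on $\TT$,
$\|\cdot\|_j$ for their norms, $\ip\cdot\cdot$ for the $L^2$ pairing, and $\Op^j$ for
the pseudodifferential operators with symbols in $S^j_{1,0}$. Only the basic calculus
of these operators is used \cite{Tay}. Let $L_0=c_H(1-\partial^2)^s$, where
$1/(c_H|\lambda|^{2s})$ is the Fourier transform of $-\frac12|x|^{2H}$. Let $\cL$ be the
convex set of real, symmetric, strictly positive operators in $L_0+\Op^{2s-2}$.

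For $L\in\cL$, let $W$ be, under $\PP_L$, the centered Gaussian process on $\TT$ with
covariance operator $L^{-1}$. Its Cameron--Martin norm $\|k\|_L=\ip k{Lk}^{1/2}$ is
equivalent to $\|k\|_s$. We have $\EE_L(W(x)-W(y))^2\le C|x-y|^{2H}$, and the paths are
continuous and lie in $\sH^{s-1}$. Operators of order $-2$ on $\TT$ are of trace class.
Hence, for $L,L'\in\cL$,
\begin{equation}\label{eq:RN}
\frac{d\PP_{L'}}{d\PP_L}=\det(L^{-1}L')^{1/2}\exp\Big(-\tfrac12\ip W{(L'-L)W}\Big).
\end{equation}

Let $\cC=[a,b]$ be an arc, and let $J$ be a closed arc containing $\cC$ in its
interior. We consider pairs of functions $(\rho,D)$ on $\TT$ that satisfy the following
conditions.

\medskip\noindent\textbf{B1:}\ \ $\rho=0$ off $\cC$, and on $\cC$ the function
$\rho(x)((x-a)(b-x))^{s-1}$ is smooth and strictly positive, including at the ends.

\medskip\noindent\textbf{B2:}\ \ $D$ is continuous, $D=0$ on $\cC$, $D>0$ off $\cC$, and
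$LD-\rho\in\sH^{3-s}$.

\medskip\noindent
Since $\rho\in L^2$, we have $D\in\sH^{2s}\subset\sH^{s+1}$. So \textbf{B2} does not
depend on the choice of $L\in\cL$. For real $n\ge1$ put
\[
F_n(w)=e^{-n\ip\rho w}\,\mathbf 1\{w+nD\ge0\text{ on }J\},\qquad
Z_n(k)=\EE_LF_n(W+k),\qquad Z_n=Z_n(0).
\]
The functional $F_n$ is log-concave and bounded by one. We write $Z_n[L,\rho,D]$ when
the data vary. Let $\|k\|_\cC=\min\{\|k'\|_L:k'=k\text{ on }\cC\}$, with inner product
$(\cdot,\cdot)_\cC$. This is the Cameron--Martin norm of $W|_\cC$.

Finally, let $w_\cC(v)=\pi^{-1}|\cos\pi H|\,((v-a)(b-v))^{1-s}$. For $r\in\cC$ and
$z\in\mathbb C\setminus\cC$ we have the classical identity (cf.\ \cite{Lan})
\begin{equation}\label{eq:Riesz}
\int_a^b\frac{|r-v|^{2H-2}w_\cC(v)}{z-v}\,dv=(z-a)^{1-s}(z-b)^{1-s}(z-r)^{2H-2},
\end{equation}
with the branch that behaves like $1/z$ at infinity. It is Cauchy's formula for the
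right-hand side. Expanding at infinity, we see that
\begin{equation}\label{eq:poly}
q\mapsto\int_a^b|\cdot-v|^{2H-2}q(v)w_\cC(v)\,dv
\quad\text{maps polynomials to polynomials on $\cC$ of the same degree.}
\end{equation}

\section{The infimum factor}\label{s:lem}

The following lemma takes the place of the generalized Pickands lemma of \cite{DK}
when the infimum is attained along a whole interval.

\begin{lem}\label{lem:main}
There is $\kappa_H\in(0,\infty)$, depending only on $H$, such that the following holds
for every $L\in\cL$ and every $(\rho,D)$ satisfying \textbf{B1--B2}.
\begin{enumerate}
\item[(i)] For some $C_0\in(0,\infty)$,
\[
Z_n\sim C_0\,n^{-s^2/3}\exp\Big(-\kappa_H\int_a^b(n\rho(x))^{\frac1{1+H}}dx\Big),
\qquad n\to\infty.
\]
\item[(ii)] There is $C$ such that, for all $k\in C^4(J)$,
\[
Z_n(k)\le Z_n\exp\big(Cn^{-\frac H{1+H}}\|k\|_{C^4(J)}\big),\qquad
\lim_{n\to\infty}Z_n(k)/Z_n=\exp\big(-\tfrac12\|k\|_\cC^2\big).
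\]
\end{enumerate}
\end{lem}

\begin{remark}
With $\lambda=n\int\rho$, we have
$\lambda\int_\RR F_n(w+y)\,dy=\exp(\lambda\inf_J(w+nD)-n\ip\rho w)$. So $Z_n$ is a
constant of the type $\EE\exp(\inf)$ of \cite{DK}, before integration over the level.
For Brownian motion above a concave barrier the corresponding quantities are computed
with Airy functions \cite{FS}. That method relies on the Markov property.
\end{remark}

\begin{example}\label{ex}
Let $Y=\sigma\mathcal N+B_H(\cdot-x_0)$, where $\mathcal N$ is an independent standard
normal variable, and let $J\subset(-4,4)$ be an interval not containing $x_0$. Take
smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ near $J$ and
$\chi_1$ is supported in a slightly larger interval. Let $W_0$ be independent of $Y$,
with law $\PP_{L_0}$. The covariance operator of $\chi_1Y+\chi_2W_0$ is injective and
lies in $L_0^{-1}+\Op^{-2s-2}$. Its inverse therefore belongs to $\cL$, and
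Lemma~\ref{lem:main} applies to $Y|_J$.
\end{example}

\section{Exact asymptotics of the downstream queue}\label{s:thm}

Let $Y=\sigma\mathcal N+B_H$. For a probability measure $\mu$ on $[0,1]$ put
\[
\bar c(\mu)=c_2-c_1\int(1-r)\,\mu(dr),\qquad V(\mu)=\Var\Big(\int Y\,d\mu\Big).
\]
The threshold rate is
\[
c^*=\frac{c_2}{H(1+\sigma^2)}\,\max_{0<v\le1}\frac{\Gamma_H(v,1)}v .
\]

\begin{prop}\label{prop}
The functional $\bar c(\mu)^{2H}/V(\mu)$ has a unique maximizer $\mu$ on
$\{\bar c\ge0\}$. If $c_1\ge c^*$, then $\mu=\delta_1$. If $c_1<c^*$, then there are
$0<a<b<1$ and $p\in(0,1)$ such that, with $\cC=[a,b]$,
\begin{equation}\label{eq:mu}
\mu(dv)=p\,\delta_1(dv)+\Big(\frac{(ab)^{s-1}}v-p\,\frac{((1-a)(1-b))^{s-1}}{1-v}\Big)
w_\cC(v)\mathbf 1_\cC(v)\,dv,
\end{equation}
and the expression in large brackets is strictly positive on $\cC$.
\end{prop}

From now on $\mu$ is this maximizer, $\bar c=\bar c(\mu)$ and $V=V(\mu)$. Define
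\[
A=\frac{\bar c^H}{H^H(1-H)^{1-H}},\qquad t_*=\frac H{(1-H)\bar c},\qquad
I=\frac{A^2}{2V},\qquad \nu=\frac AV\,\mu=\theta\,\delta_1+\rho(v)\,dv .
\]

\begin{theorem}\label{thm:main}
Let $H\in(\frac12,1)$, $\sigma\ge0$ and $c_1>c_2>0$. As $u\to\infty$:
\begin{enumerate}
\item[(i)] if $c_1>c^*$, then $\PP(Q>u)\sim\PP(\bar Q>u)$;
\item[(ii)] if $c_1=c^*$, then $\PP(Q>u)\sim\frac12\PP(\bar Q>u)$;
\item[(iii)] if $c_1<c^*$, then, for some $C_1\in(0,\infty)$,
\[
\PP(Q>u)\sim C_1\,u^{(1-H)\left(\frac1H-2-\frac{(2H+1)^2}{12}\right)}
\exp\Big(-Iu^{2-2H}-Ku^{\frac{1-H}{1+H}}\Big),\qquad
K=\kappa_H\int_a^b\rho^{\frac1{1+H}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $c^*$ and the decay rate $I$ are those studied in \cite{MvU,MMN}, and for
the shape of the support of $\mu$ we refer also to \cite{MMN,MMNU}. What is new in
Theorem~\ref{thm:main} is everything beyond the leading logarithmic order. Like
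Pickands' constant, $\kappa_H$ and $C_1$ are obtained as limits, and we have no closed
form for them.
\end{remark}

\begin{remark}
For $c_1\geq c^*$ the asymptotics are given explicitly by \eqref{eq:HP}. Replacing $Q$ by
the total content is asymptotically exact if and only if $c_1>c^*$. For $c_1<c^*$ no
formula of the usual type $Cu^\gamma\Psi(cu^{1-H})$ can hold. In a longer line with rates
$c_1>c_2>\cdots$, the content of node $j\ge2$ is \eqref{eq:Q} with $(c_{j-1},c_j)$ in
place of $(c_1,c_2)$. So the theorem covers every downstream node.
\end{remark}

\begin{remark}
We do not treat $H<\frac12$. The assumption $H>\frac12$ is used in
Proposition~\ref{prop}, and again in \eqref{eq:loc}, \eqref{eq:mean} and
Section~\ref{ss:one}.
\end{remark}

\section{Proof of Lemma \ref{lem:main}}\label{s:p1}

We first show, by a time change, that $n^{s^2/3}Z_n$ depends essentially only on the
length $\int(n\rho)^{1/(1+H)}$. We then show that changes of $\rho$ in disjoint places
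act independently. Together these facts force an exponential dependence on the length.

Put $T=n^{1/(1+H)}$ and $h=T^{-H}=T/n$, and let $d=d(x)$ be the distance from $x$ to
$\{a,b\}$. Exponents $\varepsilon$ depend only on $H$. All estimates below are uniform
when $(L,\rho)$ ranges over a compact, smooth, finite-dimensional family and $D$ is
fixed or is transported by such a family of diffeomorphisms.

\subsection{Time changes}
For a smooth orientation preserving diffeomorphism $\tau$ of $\TT$ let
\[
U_\tau w=(\tau')^{-H}w\circ\tau,\qquad
\rho^\tau=(U_\tau^*)^{-1}\rho=(\tau')^{1+H}\rho\circ\tau,\qquad
L^\tau=(U_\tau^*)^{-1}LU_\tau^{-1}.
\]
Such actions on fractional Gaussian measures are familiar from representation theory;
see, e.g., \cite{Ner}. Along the flow of a vector field $\xi$, the generator of
$U_\tau$ is $\cD_\xi=\xi\partial-H\xi'$. Put
\[
K_\xi=L\cD_\xi+\cD_\xi^*L=[L,\xi\partial]-HL\xi'-(1+H)\xi'L .
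\]
With $l(\lambda)=c_H|\lambda|^{2s}$, the terms of orders $2s$ and $2s-1$ in the symbol
of $K_\xi$ are $\xi'(\lambda l'-(1+2H)l)$ and $-\frac i2\xi''(\lambda l''-2Hl')$. Both
vanish, so $K_\xi\in\Op^{2s-2}$. Integrating along an isotopy gives $L^\tau\in\cL$. The
pair $(\rho^\tau,U_\tau D)$ satisfies \textbf{B1--B2}. Since $U_\tau W$ has law
$\PP_{L^\tau}$,
\begin{equation}\label{eq:cov}
Z_n[L,\rho,D]=Z_n[L^\tau,\rho^\tau,U_\tau D],
\end{equation}
where the arcs on the right are $\tau^{-1}\cC$ and $\tau^{-1}J$.

\subsection{The Dirichlet problem outside $\cC$}\label{ss:dir}
Let $\sH_0=\{k\in\sH^s:k=0\text{ on }\cC\}$. Elements of $\sH^{-s}$ supported in $\cC$
are exactly those that annihilate $\sH_0$. So every $g\in\sH^{-s}$ can be written
uniquely as
\begin{equation}\label{eq:dec}
g=Lk+\varphi,\qquad k\in\sH_0,\quad\varphi\in\sH^{-s},\quad
\operatorname{supp}\varphi\subset\cC .
\end{equation}
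Write $k=Gg$. Then $0\le G\le L^{-1}$, and $G$ is the covariance of $W$ given $W|_\cC$.
We claim that there are bounded linear functionals $\beta_a,\beta_b$ on $\sH^{2-s}$
such that, for $\|g\|_{2-s}\le1$:
\begin{enumerate}
\item[(a)] $\|k\|_{s+1/4}+\|\varphi\|_{-s+1/4}\le C$;
\item[(b)] $|k-\beta_e(g)d^s|\le Cd^{s+1}$ outside $\cC$, near $e\in\{a,b\}$;
\item[(c)] if $\beta_a(g)=\beta_b(g)=0$, then $|\varphi|\le C\rho$.
\end{enumerate}

We use Wiener--Hopf factorization, as in \cite{Esk}. Since $(L-L_0)k\in\sH^{2-s}$, we
have $L_0k+\varphi\in\sH^{2-s}$. By elliptic regularity, away from $\{a,b\}$ the function
$k$ is locally in $\sH^{s+2}$ and $\varphi$ is locally in $\sH^{2-s}\subset L^\infty$.

Place an end at $0$, with $\cC$ to its left, and let $\chi$ be a cutoff equal to one
near $0$. On the line, $L_0(\chi k)+\chi\varphi\in\sH^{2-s}(\RR)$. Hence
\[
c_H(1+\partial)^s(\chi k)+(1-\partial)^{-s}(\chi\varphi)=\psi,\qquad
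\|\psi\|_{\sH^2(\RR)}\le C .
\]
The two terms on the left are in $L^2$, and are supported in $[0,\infty)$ and
$(-\infty,0]$ respectively. Therefore
\[
c_H\chi k=(1+\partial)^{-s}(\psi\mathbf 1_{x>0}),\qquad
\chi\varphi=(1-\partial)^s(\psi\mathbf 1_{x<0}).
\]
Both truncations of $\psi$ lie in $\sH^{1/4}$, which gives (a). The operator
$(1+\partial)^{-s}$ is convolution with $x_+^{s-1}e^{-x}/\Gamma(s)$, and $\psi\in C^1$.
This gives (b), with $\beta=\psi(0)/(c_H\Gamma(s+1))$.

If $\psi(0)=0$, then
$(1-\partial)(\psi\mathbf 1_{x<0})=-\psi'(0)e^x\mathbf 1_{x<0}+\psi_1$ with
$\psi_1\in\sH^1$. The operator $(1-\partial)^{s-1}$ maps $e^x\mathbf 1_{x<0}$ to
$|x|^{1-s}e^x\mathbf 1_{x<0}/\Gamma(2-s)$, and it maps $\psi_1$ to a bounded function.
This gives (c).

For a vector field $\xi$ put
\begin{equation}\label{eq:gxi}
g_\xi=L\cD_\xi D+\cD_\xi^*\rho=K_\xi D-\cD_\xi^*(LD-\rho).
\end{equation}
The first expression is the decomposition \eqref{eq:dec} of $g_\xi$. The second, with
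\textbf{B2}, shows that $g_\xi\in\sH^{2-s}$. Let $\xi_a$ equal one near $a$ and be
supported in a small neighborhood of $a$. Then $\beta_b(g_{\xi_a})=0$. Since
$|\rho'|\asymp d^{-s}$ near $a$, (c) forces $\beta_a(g_{\xi_a})\ne0$. The same holds
with $a$ and $b$ exchanged. By (b), $D'=\beta_e(g_{\xi_e})d^s+O(d^{s+1})$ near each end
$e$, outside $\cC$. Consequently
\begin{equation}\label{eq:D}
D\asymp d^{s+1}\quad\text{outside }\cC .
\end{equation}

\subsection{Rough bounds}
Let $d\PP_n=Z_n^{-1}F_n\,d\PP_L$, and let $m$ and $\Sigma$ be the mean and covariance of
$W$ under $\PP_n$. The standard small ball estimate \cite{LS} gives
$\PP_L(\sup|W|\le h)\ge e^{-CT}$. After a shift by the constant $h$, it gives
$\PP_L(0\le W\le2h)\ge e^{-CT}$. Hence
\begin{equation}\label{eq:low}
e^{-CT}\le Z_n[L,\rho,tD]\le1\qquad\text{for all }t\ge0 .
\end{equation}

The relative entropy of $\PP_n$ with respect to $\PP_L$ equals $-\log Z_n-n\ip\rho m$,
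and it is at least $\frac12\|m\|_L^2$. Under $\PP_n$ we have $W\ge0$ on $\cC$, and
$\EE_ne^{n\ip\rho W}\le Z_n^{-1}$. Therefore
\begin{equation}\label{eq:rough}
\|m\|_s^2\le CT,\qquad \EE_n\ip\rho W^2\le Ch^2 .
\end{equation}

By Pr\'ekopa's theorem \cite{Pre}, $\log Z_n(\cdot)$ is concave. With the
Cameron--Martin formula this gives, for $k\in\sH^s$,
\begin{equation}\label{eq:tangent}
\frac{Z_n(k)}{Z_n}=e^{-\|k\|_L^2/2}\,\EE_ne^{\ip{Lk}W}\le e^{\ip{Lk}m}.
\end{equation}
In particular $\Sigma\le L^{-1}$. Taking $k=-nD$ and using \eqref{eq:low}, we get
$\ip{LD}m\le Ch$. If $0\le k\in\sH_0$, then $Z_n(k)\ge Z_n$, so $\ip{Lk}m\ge0$. Applying
this to $D\pm k$, we obtain
\begin{equation}\label{eq:wall}
|\ip{Lk}m|\le Ch\qquad\text{if }k\in\sH^s\text{ and }|k|\le D .
\end{equation}

Next we show that the constraint matters only close to $\cC$. Let
$\varepsilon_0=\frac12(H-\frac12)$ and $\delta=T^{-2(1+\varepsilon_0)/3}$. Suppose that
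$W\ge0$ on $\cC$, but $W(x)+nD(x)<0$ at some $x$ with $d(x)\ge\delta$. If $e$ is the end
nearest to $x$, then \eqref{eq:D} gives
$(W(e)-W(x))/d^H\ge cn\delta^{3/2}=cT^{s/2}$. On $\{d\ge\delta\}$ these normalized
increments have bounded variance and expected supremum $O(\sqrt{\log T})$. By Borell's
inequality the event has $\PP_L$-probability at most $\exp(-cT^s)$. Since $s>1$,
\eqref{eq:low} shows that
\begin{equation}\label{eq:loc}
\text{replacing $J$ by the $\delta$-neighborhood of $\cC$ multiplies $Z_n$ by }
1+O(e^{-T}).
\end{equation}
In particular the choice of $J$ is immaterial.

\subsection{Mean and covariance under $\PP_n$}
Let $\xi$ be $\xi_a$ or $\xi_b$, and let $U_t$ be the group generated by $\cD_\xi$. Put
$g_0=LD-\rho$. Under $\PP_n$, the law of $W+nD$ is proportional to
$e^{n\ip{g_0}w}\mathbf 1\{w\ge0\text{ on }J\}\PP_L(dw)$. The maps $U_t$ preserve the cone
$\{w\ge0\text{ on }J\}$. So the total mass of this measure does not change when
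$(L,g_0)$ is replaced by $(U_t^*LU_t,U_t^*g_0)$. We differentiate at $t=0$, using
\eqref{eq:RN} and Fernique's theorem, and get
\[
\Tr(K_\xi L^{-1})-\EE_n\ip{W+nD}{K_\xi(W+nD)}+2n\ip{\cD_\xi^*g_0}{m+nD}=0 .
\]
The coefficient of $n^2$ is $-2\ip\rho{\cD_\xi D}=0$. By \eqref{eq:gxi}, what remains is
\[
2n\ip{g_\xi}m=\Tr(K_\xi L^{-1})-\EE_n\ip W{K_\xi W}=O(1+\|m\|_s^2)=O(T).
\]
Thus $|\ip{g_\xi}m|\le Ch$.

Now let $\|g\|_{2-s}\le1$. Subtract bounded multiples of $g_{\xi_a}$ and $g_{\xi_b}$ from
$g$, so that both $\beta_a$ and $\beta_b$ vanish on the remainder. By (b), (c) and
\eqref{eq:D}, the remainder is $Lk+\varphi$ with $|k|\le CD$ and $|\varphi|\le C\rho$.
Since $m\ge0$ on $\cC$, \eqref{eq:rough} and \eqref{eq:wall} give $|\ip gm|\le Ch$.
Hence
\begin{equation}\label{eq:mean}
\|m\|_{s-2}\le Ch,\qquad \|m\|_{s-1}^2\le\|m\|_{s-2}\|m\|_s\le CT^{\frac12-H}.
\end{equation}

For the covariance, let again $\|g\|_{2-s}\le1$, and write $g=Lk+\varphi$ as in
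\eqref{eq:dec}. Put $\eta=h^{1/4}$, so that $\eta\ge\delta$. Using a partition of unity,
translate $k$ away from $\cC$ and $\varphi$ into $\cC$ by $2\eta$, and mollify at scale
$\eta$. By (a) we obtain $k'$ vanishing on the $\eta$-neighborhood of $\cC$, and
$\varphi'$ supported in $\cC$, with
\[
\|k-k'\|_s+\|\varphi-\varphi'\|_{-s}\le C\eta^{1/4},\qquad |\varphi'|\le C\eta^{-2}.
\]
By \eqref{eq:rough}, $\EE_n\ip{\varphi'}W^2\le Ch$. Since $\Sigma\le L^{-1}$, the
variance of $\ip{g-Lk'-\varphi'}W$ under $\PP_n$ is $O(\eta^{1/2})$.

Under $\PP_L$, the variable $\ip{Lk'}W$ is independent of the values of $W$ on the
$\delta$-neighborhood of $\cC$. So it is exactly $N(0,\|k'\|_L^2)$ under the version of
$\PP_n$ described in \eqref{eq:loc}. The measure $\PP_n$ is that version conditioned on
an event of probability $1-O(e^{-T})$. Since $\|k\|_L^2=\ip g{Gg}$, we conclude that
\[
|\ip g{(\Sigma-G)g}|\le Cn^{-\varepsilon},
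\]
and, with \eqref{eq:mean}, that $\ip gW$ converges in law to $N(0,\ip g{Gg})$.

This proves part (ii) of the lemma. Indeed, extend $k$ to
$C^4(\TT)\subset\sH^{s+2}$. The inequality follows from \eqref{eq:tangent} and
\eqref{eq:mean}. Applied to $2k$, it gives uniform integrability in \eqref{eq:tangent}.
The limit then follows from $\|k\|_L^2-\ip{Lk}{GLk}=\|k\|_\cC^2$.

The operator $\Sigma-G$ has norm $O(1)$ from $\sH^{-s}$ to $\sH^s$, and norm
$O(n^{-\varepsilon})$ from $\sH^{2-s}$ to $\sH^{s-2}$. By interpolation its norm from
$\sH^{1/4-s}$ to $\sH^{s-1/4}$ is $O(n^{-\varepsilon})$. The embedding
$\sH^{s-1/4}\subset\sH^{s-1}$ is Hilbert--Schmidt. Together with \eqref{eq:mean}, this
gives
\begin{equation}\label{eq:quad}
\EE_n\ip W{MW}=\Tr(MG)+O(n^{-\varepsilon})\qquad\text{for symmetric }M\in\Op^{2s-2}.
\end{equation}

\subsection{Changing $L$ and $D$}
Let $L_t$, $0\le t\le1$, be a smooth path in $\cL$ from $L$ to $L'$, with corresponding
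operators $G_t$. Differentiating by means of \eqref{eq:RN} and using \eqref{eq:quad}, we
get
\begin{equation}\label{eq:chL}
\log\frac{Z_n[L',\rho,D]}{Z_n[L,\rho,D]}=\cA(L,L')+O(n^{-\varepsilon}),\qquad
\cA(L,L')=\frac12\int_0^1\Tr\big(\dot L_t(L_t^{-1}-G_t)\big)\,dt .
\end{equation}
The number $\cA(L,L')$ depends on $\cC$, but not on $\rho$, on $D$ or on the path.

Suppose that $(\rho,D)$ and $(\rho,\tilde D)$ both satisfy \textbf{B1--B2}. Then
$D-\tilde D\in\sH^{s+3}\subset C^{3,H}$, and this function vanishes on $\cC$. So it is
$O(d^{3+H})$. By \eqref{eq:D}, $|\tilde D-D|\le CT^{-1-\varepsilon_0}D$ on the
$\delta$-neighborhood of $\cC$. The concave function $t\mapsto\log Z_n[L,\rho,tD]$ has
Lipschitz constant $O(T)$ near $t=1$, by \eqref{eq:low}. Hence \eqref{eq:loc} gives
\begin{equation}\label{eq:chD}
\log Z_n[L,\rho,\tilde D]=\log Z_n[L,\rho,D]+O(n^{-\varepsilon}).
\end{equation}

\subsection{The cost of a time change}
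By \eqref{eq:cov} we may assume that $\cC=[-1,1]$. We show that
\begin{equation}\label{eq:anom}
\cA(L,L^\tau)=\frac{s^2}2\log\lambda\qquad\text{if }\tau(\pm1)=\pm1
\text{ and }\tau'(1)=\tau'(-1)=\lambda .
\end{equation}

Consider the group of diffeomorphisms that fix $\pm1$. By \eqref{eq:chL} and
\eqref{eq:cov}, we have $\cA(L,L')+\cA(L',L'')=\cA(L,L'')$ and
$\cA(L^\tau,L'^\tau)=\cA(L,L')$. It follows that $\cA(L,L^\tau)$ does not depend on $L$,
and that it is a homomorphism from this group to $\RR$. Its derivative at the identity,
\[
\alpha(\xi)=-\tfrac12\Tr\big(K_\xi(L^{-1}-G)\big),\qquad\xi(\pm1)=0,
\]
therefore vanishes on Lie brackets.

Let $p_0,p_1,\dots$ be the orthonormal polynomials for $(\cdot,\cdot)_\cC$, and let
$e_j$ be the extension of $p_j$ of minimal norm. Then $L^{-1}-G=\sum_je_j\otimes e_j$.
The group $U_t$ generated by $\cD_\xi$ maps $\sH_0$ onto itself. For $k\in\sH_0$,
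\[
\ip{U_te_j}{LU_tk}=\ip{e_j}{(U_t^*LU_t-L)k}=O(t)\|k\|_s .
\]
Hence $\|U_te_j\|_L^2=\|U_tp_j\|_\cC^2+O(t^2)$. Differentiating at $t=0$ gives
$\frac12\ip{e_j}{K_\xi e_j}=(p_j,\cD_\xi p_j)_\cC$, so that
\begin{equation}\label{eq:alpha}
\alpha(\xi)=-\sum_{j\ge0}(p_j,\cD_\xi p_j)_\cC .
\end{equation}
In particular $\alpha(\xi)$ depends only on $\xi|_\cC$. With $\xi_0=1-x^2$, a field
$\xi_0^2q'$ is the bracket of $\xi_0$ and $\xi_0q$. So $\alpha$ vanishes on fields with
double zeros at $\pm1$. If $\xi'(1)=\xi'(-1)$, it follows that
$\alpha(\xi)=\xi'(1)\alpha(\xi_1)$, where $\xi_1=\frac12(x^3-x)$.

To compute $\alpha(\xi_1)$, choose $L$ as in Example~\ref{ex}, with $\sigma=0$ and
$x_0=-2$. Let $q_j$ be the orthogonal polynomials for the weight $w_\cC$. They are the
Gegenbauer polynomials of index $1-H$. The operator in \eqref{eq:poly} is symmetric in
$L^2(w_\cC)$, so the $q_j$ are its eigenfunctions.

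For $j\ge1$, the distribution $\varphi_j=(q_{j-1}w_\cC\mathbf 1_\cC)'$ lies in
$\sH^{-s}$. On $\cC$ the derivative of $L^{-1}\varphi_j$ is
$-H(2H-1)\int|\cdot-v|^{2H-2}q_{j-1}w_\cC\,dv$, which is a nonzero multiple of $q_{j-1}$.
Also $(L^{-1}\varphi_j,q)_\cC=-\int q_{j-1}q'w_\cC=0$ for polynomials $q$ of degree less
than $j$. Thus $p_j'$ is proportional to $q_{j-1}$. For $j\geq3$ it follows that $p_j$ is
proportional to
\[
x^j-\gamma_jx^{j-2}+\cdots,\qquad\gamma_j=\frac{j(j-1)}{4(j-1-H)} .
\]

The sum over $j\le N$ in \eqref{eq:alpha} is the trace of $\cD_{\xi}$ compressed to the
polynomials of degree at most $N$. We compute it in the basis of monomials, using
$2\cD_{\xi_1}x^j=(j-3H)x^{j+2}-(j-H)x^j$:
\[
2\sum_{j\le N}(p_j,\cD_{\xi_1}p_j)_\cC
=-\sum_{j=0}^N(j-H)+(N-3H)\gamma_{N+2}+(N-1-3H)\gamma_{N+1}.
\]
We have $4(j-2-3H)\gamma_j=(j-1-H)^2-1-3H-3H^2+o(1)$. With $N'=N-H$, the right-hand side
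is therefore
\[
-\tfrac12(N'^2+N'-H-H^2)+\tfrac14\big((N'+1)^2+N'^2\big)-\tfrac12(1+3H+3H^2)+o(1)
=-s^2+o(1).
\]
So $\alpha(\xi_1)=s^2/2$. Integrating along the path $(1-t)\,\mathrm{id}+t\tau$ gives
\eqref{eq:anom}.

\subsection{Perturbations in disjoint places}
Let $\psi_1,\psi_2\ge0$ be smooth, with disjoint compact supports in $(a,b)$. Put
$Z^{ij}=Z_n[L,\rho+i\psi_1+j\psi_2,D]$. We show that
\begin{equation}\label{eq:swap}
\log Z^{00}+\log Z^{11}=\log Z^{10}+\log Z^{01}+O(n^{-\varepsilon}).
\end{equation}

We use a four-function form of the Pr\'ekopa--Leindler inequality; inequalities of this
kind appear in \cite{CM}. Let $\chi\in[0,1]^N$ act on $\RR^N$ coordinatewise, and let
$f_1,\dots,f_4$ be integrable and log-concave. If
\[
f_1(y_1)f_2(y_2)\le f_3(y_3)f_4(y_4),\qquad
y_3=(1-\chi)y_1+\chi y_2,\quad y_4=\chi y_1+(1-\chi)y_2,
\]
for all $y_1,y_2$, then $\int f_1\int f_2\le\int f_3\int f_4$. For $N=1$, let $y_1(t)$ and
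$y_2(t)$ be the quantile functions of $f_1/\int f_1$ and $f_2/\int f_2$. Then
$y_3'y_4'\ge y_1'y_2'$, and the Cauchy--Schwarz inequality gives
\[
\int f_3\int f_4\ge\Big(\int_0^1\sqrt{f_3(y_3)f_4(y_4)y_3'y_4'}\,dt\Big)^2
\ge\int f_1\int f_2 .
\]
The general case follows by induction on $N$.

Take a smooth $\vartheta$ supported in $(a,b)$, equal to $\pi$ near
$\operatorname{supp}\psi_1$ and to $0$ near $\operatorname{supp}\psi_2$. Put
$\zeta=\cos\vartheta$, $\tilde\zeta=\sin\vartheta$ and $\chi=\frac12(1-\zeta)$. Given
paths $w_1,w_2$, define $w_3,w_4$ from $\chi$ as above. With the obvious notation,
\begin{equation}\label{eq:FF}
F^{00}(w_1)F^{11}(w_2)\le F^{10}(w_3)F^{01}(w_4).
\end{equation}
Indeed, the exponents on the two sides agree, and the constraint is preserved by
pointwise convex combinations.

Let $w=w_1-w_2$. Then $w_3+w_4=w_1+w_2$ and $w_3-w_4=\zeta w$. The operator
\[
M=\zeta L\zeta+\tilde\zeta L\tilde\zeta-L
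=-\tfrac12[\zeta,[\zeta,L]]-\tfrac12[\tilde\zeta,[\tilde\zeta,L]]
\]
is in $\Op^{2s-2}$. Let $\chi_0$ be smooth, supported in $(a,b)$ and equal to one on
$\operatorname{supp}\vartheta$. Then $(1-\chi_0)M(1-\chi_0)=0$. For $w_1,w_2\in\sH^s$ and
any $\eta>0$ we obtain
\begin{equation}\label{eq:en}
\|w_3\|_L^2+\|w_4\|_L^2-\|w_1\|_L^2-\|w_2\|_L^2\le\tfrac12\ip w{Mw}
\le\mathsf e(w_1)+\mathsf e(w_2),
\end{equation}
where $\mathsf e(w)=C(\eta\|w\|_{s-1}^2+\eta^{-1}\|\chi_0w\|_{s-1}^2)$.

Restrict the paths to a finite grid. The image of $\PP_L$ has density
$\varrho(y)=\varrho(0)\exp(-\frac12\min\|w\|_L^2)$, the minimum being taken over all $w$
with grid values $y$. The image of $e^{-\mathsf e/2}\PP_L$ has density
$\tilde\varrho(y)=\tilde\varrho(0)\exp(-\frac12\min(\|w\|_L^2+\mathsf e(w)))$, and
$\tilde\varrho(0)\le\varrho(0)$. Applying \eqref{eq:en} to the minimizers gives
$\tilde\varrho(y_1)\tilde\varrho(y_2)\le\varrho(y_3)\varrho(y_4)$.

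Discretize $F^{ij}$ by imposing the constraint only at the grid points, and by moving
the mass of $\rho+i\psi_1+j\psi_2$ to the nearest grid point in $\cC$. On fine grids
\eqref{eq:FF} remains true. Apply the four-function inequality, refine the grid, and use
bounded convergence. With Jensen's inequality this gives
\[
Z^{10}Z^{01}\ge\EE_L\big[F^{00}e^{-\mathsf e/2}\big]\,\EE_L\big[F^{11}e^{-\mathsf e/2}\big]
\ge Z^{00}Z^{11}\exp\big(-\tfrac12\EE^{00}_n\mathsf e-\tfrac12\EE_n^{11}\mathsf e\big).
\]
Since $\chi_0G=0$, \eqref{eq:quad} bounds the last two expectations by
$C(\eta+\eta^{-1}n^{-\varepsilon})$. Choosing $\eta=n^{-\varepsilon/2}$ proves one
inequality in \eqref{eq:swap}. The other follows in the same way from
$F^{10}(w_1)F^{01}(w_2)\le F^{00}(w_3)F^{11}(w_4)$.

\subsection{Derivation of the asymptotics}
Let $\rho_1,\rho_2$ satisfy \textbf{B1} on $\cC$, with
$\int\rho_1^{1/(1+H)}=\int\rho_2^{1/(1+H)}$. Define $\tau$ on $\cC$ by
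$\int_a^{\tau(x)}\rho_1^{1/(1+H)}=\int_a^x\rho_2^{1/(1+H)}$. Measured from either end,
both integrals equal the distance to that end raised to the power $3/(2+2H)$, times a
smooth positive function. So $\tau$ is a diffeomorphism of $\cC$, smooth up to the ends.
Extend it to $\TT$. Then $\rho_1^\tau=\rho_2$. If $\rho_2=\lambda\rho_1$ near both ends,
then $\tau'=\lambda^{2/3}$ at both ends.

Put $\Lambda=\int\rho^{1/(1+H)}$. Take smooth $\phi_1,\phi_2\ge0$, each of integral
$\Lambda$, with disjoint compact supports in $(a,b)$. For $x,y\in[0,\frac32]$ let
$\rho_{x,y}=(\rho^{1/(1+H)}+x\phi_1+y\phi_2)^{1+H}$. The pair $(\rho_{x,y},D)$ satisfies
\textbf{B1--B2}. Define
\[
\mathsf F(T)=\log\big(n^{s^2/3}Z_n[L,\rho,D]\big),\qquad n=T^{1+H}.
\]
Let $n_1=n(1+x+y)^{1+H}$, and choose $\tau$ with $(n_1\rho)^\tau=n\rho_{x,y}$. This $\tau$
does not depend on $n$, and $\tau'(\pm1)=(n/n_1)^{2/3}$. By \eqref{eq:cov},
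\eqref{eq:chL}, \eqref{eq:chD} and \eqref{eq:anom},
\[
\log\big(n^{s^2/3}Z_n[L,\rho_{x,y},D]\big)=\mathsf F\big(T(1+x+y)\big)+O(T^{-\varepsilon}).
\]
Now \eqref{eq:swap} gives, uniformly in $x\in[0,\frac32]$,
\[
\mathsf F(T)+\mathsf F\big(T(1+2x)\big)-2\mathsf F\big(T(1+x)\big)=O(T^{-\varepsilon}).
\]

Let $u_j+v_jT$ be the chord of $\mathsf F$ over $[2^j,2^{j+2}]$, and let $\Delta_j$ be the
supremum of $|\mathsf F(T)-u_j-v_jT|$ there. It is finite by \eqref{eq:low}. Every point
of this interval is the midpoint of the nearer endpoint and another point of the
interval. So $2\Delta_j\le\Delta_j+C2^{-j\varepsilon}$, that is,
$\Delta_j\le C2^{-j\varepsilon}$. Comparing consecutive chords on the overlap gives
$|u_{j+1}-u_j|+2^j|v_{j+1}-v_j|\le C2^{-j\varepsilon}$. Summing over $j$, we find real
numbers $\log C_0$ and $\kappa$ with
\[
\mathsf F(T)=\log C_0-\kappa\Lambda T+O(T^{-\varepsilon}).
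\]
After rescaling $n$, any two densities satisfying \textbf{B1} are related by a time
change. By \eqref{eq:cov}, \eqref{eq:chL} and \eqref{eq:chD}, $\kappa$ therefore depends
only on $H$.

It remains to show that $\kappa>0$. Fix a nonzero smooth function $\phi$ supported in
$(0,1)$. Let $g_j(x)=\phi(Tx-j)$, for the $\asymp T$ integers $j$ for which $g_j$ is
supported in $\cC$. Then $F_n(W)\le\exp(-c\sum_j|n\ip{g_j}W|)$. For $g=\sum_jy_jg_j$ we
have $\|g\|_s\le CT^s\|g\|_0$, and so
\[
\|g\|_{-s}^2\ge\|g\|_0^4/\|g\|_s^2\ge cT^{-2s-1}|y|^2=cn^{-2}|y|^2 .
\]
Thus the covariance matrix of $(n\ip{g_j}W)_j$ dominates $c$ times the identity. By
Anderson's inequality, $Z_n\le(\EE e^{-c|\mathcal N|})^{cT}$. Hence $\kappa>0$, and
Lemma~\ref{lem:main} is proved. \qed

\section{Proof of Proposition \ref{prop} and Theorem \ref{thm:main}}\label{s:p2}

\subsection{Reduction to a Gaussian field}
Let $n=u^{1-H}$ and $\omega=1+\sigma^2$. By self-similarity,
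$\PP(Q>u)=\PP(\bigcup_{t>0}E_t)$, where
\[
E_t=\{X(t)-n(1+c_2t)>Q_1\},\qquad Q_1=\sup_{t'\ge0}\big(B_H(t')-nc_1t'\big).
\]
Substituting $t'=t(1-r)$, we get $E_t=\{\inf_{r\le1}(Y_t(r)-nb_t(r))>0\}$, with
\[
Y_t(r)=\frac{X(t)-B_H(t(1-r))}{t^H},\qquad b_t(r)=\frac{1+c_2t-c_1t(1-r)}{t^H}.
\]
For each $t$ the process $Y_t$ has the law of $Y$.

\subsection{The optimal measure}\label{ss:opt}
The set $\{\bar c\ge0\}$ is weakly compact and does not contain $\delta_0$, so $V$ is
continuous and positive on it. Hence a maximizer $\mu$ exists. If $\lambda^2$ is the
maximal value, the concave function $\bar c^H-\lambda V^{1/2}$ is nonpositive, and it
vanishes on the segment between any two maximizers. Then $\bar c$ and $V$ are constant
on that segment. Since $V$ is strictly convex on probability measures, $\mu$ is unique.
The same concavity shows that the first order condition is sufficient.

Let $f(r)=\Cov(Y(r),\int Yd\nu)$ and $D=f-b_{t_*}$. We have $\int b_{t_*}d\mu=A$ and
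$HA=\bar c\,t_*^{1-H}$. The derivative of $\log(\bar c^{2H}/V)$ in the direction
$\delta_r-\mu$ equals $-2D(r)/A$. So the first order condition reads
\[
D\ge0\text{ on }[0,1],\qquad D=0\text{ on }\operatorname{supp}\mu .
\]

For the candidate $\delta_1$ we get $D(1-v)=A(Hc_1v/c_2-\Gamma_H(v,1)/\omega)$. Thus
$\mu=\delta_1$ if and only if $c_1\ge c^*$. The function $\Gamma_H(\cdot,1)$ is strictly
convex on $(0,\frac12)$ and strictly concave on $(\frac12,1)$. It increases from $0$ to
$1$ and has slope $H<1$ at both ends. So $\Gamma_H(v,1)/v$ has a unique maximum point
$1-r_H\in(0,1)$. The zero set of $D$ in $[0,1]$ is $\{1\}$ if $c_1>c^*$, and $\{r_H,1\}$
if $c_1=c^*$.

In all cases, put $\mu^\circ=\mu-\delta_0$. Then
$f(r)=\mathrm{const}-\frac A{2V}\int|r-v|^{2H}\mu^\circ(dv)$, which is a $C^1$ function.
Symmetrizing the double integrals gives
\[
\int f'\,d\mu^\circ=0,\qquad\int(r-1)f'(r)\,\mu^\circ(dr)=H\int f\,d\mu^\circ .
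\]
Insert $f'=D'+c_1t_*^{1-H}$, and note that $D'=0$ on $\operatorname{supp}\mu\cap(0,1)$.
This yields
\[
\mu\{1\}D'(1)=(1-\mu\{0\})D'(0)=-(c_1-c_2)t_*^{1-H}-Hf(0)<0 .
\]
In particular $D'(0)<0$, so $D(0)>0$ and $\mu\{0\}=0$. We also obtain
\begin{equation}\label{eq:slopes}
p=\mu\{1\}>0,\qquad D'(1)<0,\qquad f'(0)+Hf(0)=c_2t_*^{1-H}.
\end{equation}

The function $D'$ is absolutely continuous, and
\[
D''(r)=H(2H-1)\frac AV\Big(|r|^{2H-2}-\int|r-v|^{2H-2}\mu(dv)\Big).
\]
This is positive for $r<0$, so $D(r)\ge c(1+|r|)$ for $r\le0$.

On a subinterval of $(0,1)$ without $\mu$-mass, $r^{2-2H}D''(r)$ is a strictly concave
function of $1/r$. Suppose that both ends of such an interval were zeros of $D$ in
$(0,1)$. They would be double zeros, so $D''$ would be positive near both of them, and
by concavity positive in between. This is impossible, because $D'$ vanishes at both
ends. Moreover, $\mu$ has no atom in $(0,1)$, since $D''$ would tend to $-\infty$ at a
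minimum point of $D$.

Now let $c_1<c^*$. We have shown that $\operatorname{supp}\mu=[a,b]\cup\{1\}$ with
$0<a<b<1$, and that $D$ has no other zeros. We have $D''=0$ a.e.\ on $\cC=[a,b]$. Apply
\eqref{eq:Riesz} with $z=0$ and $z=1$. It shows that the difference of the two sides of
\eqref{eq:mu} is a signed measure on $\cC$ whose convolution with $|\cdot|^{2H-2}$
vanishes a.e.\ on $\cC$. Integrate this convolution against $qw_\cC$, for polynomials
$q$, and use \eqref{eq:poly}. The signed measure annihilates all polynomials, so it is
zero. This proves \eqref{eq:mu}.

The bracket in \eqref{eq:mu} is nonnegative and strictly decreasing on $\cC$. Suppose
that it vanishes at $b$. Then $\rho$ is absolutely continuous near $b$, with
$\rho'(v)=O(|b-v|^{1-s})$. Since $(2-2H)+(s-1)<1$, the function $D'''$ is continuous
near $b$, so $D''(b)=D'''(b)=0$. Strict concavity then gives $D''<0$ on $(b,1)$, and
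hence $D<0$ there. This contradiction proves Proposition~\ref{prop}. \qed

\medskip
If $c_1<c^*$, fix a compact interval $J\subset(0,1)$ containing $\cC$ in its interior,
and take $L$ from Example~\ref{ex}. The density $\rho$ satisfies \textbf{B1}. Extend
$D$ from a neighborhood of $J$ to $\TT$ so that it is smooth and positive off $\cC$.
Then $D-L^{-1}\rho$ is smooth on $\TT$, so \textbf{B2} holds. If $c_1\ge c^*$, put
$J=\emptyset$ and $F_n=Z_n=1$. In both cases let
\[
\pi_n=n^{-1}Z_n\,e^{-In^2}.
\]

\subsection{A single time window}\label{ss:one}
We have $E_t\subset\{X(t)>n(1+c_2t)\}$. By Borell's inequality there is $t_0>1$ such
that the union of the $E_t$ over $t\notin[1/t_0,t_0]$ has probability
$O(e^{-(I+1)n^2})$.

For $t\in[1/t_0,t_0]$ put $x=n(t/t_*-1)$ and $\ell_t=n(b_t-b_{t_*})$. The function
$\ell_t$ is affine, with coefficients $O(|x|)$. For fixed $x$ it converges to $x\ell$,
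where $\ell=t_*\partial_tb_t|_{t=t_*}$. The function $\int b_t\,d\mu=(1+\bar ct)t^{-H}$
has its unique minimum at $t_*$. Hence
\begin{equation}\label{eq:x2}
n\int\ell_t\,d\nu\ge cx^2,\qquad n\int\ell_t\,d\nu\to IH(1-H)x^2\quad\text{for fixed }x.
\end{equation}

For an event $\mathcal B$, let $\mathcal B^t$ be the event that $\mathcal B$ occurs
after $B_H$ and $\tilde B_H$ are shifted by their covariances with $n\int Y_t\,d\nu$.
This shift adds $nf$ to $Y_t$. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
\PP(\mathcal B)=e^{-In^2-n\int\ell_td\nu}\,
\EE\big[e^{-n\int(Y_t-\ell_t)d\nu};\mathcal B^t\big],\qquad
(E_t)^t=\Big\{\inf_{r\le1}(Y_t-\ell_t+nD)>0\Big\}.
\end{equation}

Consider the larger event $\hat E_t=\{Y_t\ge nb_t-1/n\text{ on }J\cup\{1\}\}$. By local
nondeterminism of fBm, $Y(1)$ has a nondegenerate Gaussian law given $Y|_J$.
Integrating out $Y(1)$ in \eqref{eq:CM} gives a factor $O(1/n)$. By
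Lemma~\ref{lem:main}(ii) and \eqref{eq:x2},
\begin{equation}\label{eq:dom}
\PP(\hat E_t)\le C\pi_ne^{-cx^2}.
\end{equation}

Let $\mathcal I_n=\{t:|x|\le\log n\}$. We call an event \emph{negligible} if the integral
of $F_n(Y_t+k)$ over it is $O(n^{-j}Z_n)$ for every $j$, uniformly in
$t\in\mathcal I_n$ and $\|k\|_{C^4(J)}\le C\log n$. By \eqref{eq:CM},
\begin{equation}\label{eq:negl}
\PP(\hat E_t\cap\mathcal B)=O(n^{-j}\pi_n)\ \text{ for all }j,\qquad
\text{if $\mathcal B^t$ is negligible.}
\end{equation}

We use two kinds of negligible events. First, by \eqref{eq:low}, any event of
probability $O(\exp(-cn^2/\log^2n))$ is negligible. Second, let $\mathsf N$ be a centered
variable that is jointly Gaussian with $Y_t$. The Cameron--Martin formula and
Lemma~\ref{lem:main}(ii) give, for large $n$,
\[
\EE\big[F_n(Y_t+k)e^{\mathsf N}\big]\le2Z_n
\exp\big(\tfrac12\Var\mathsf N+\|\Cov(\mathsf N,Y_t(\cdot))\|_{C^4(J)}\big).
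\]
So linear functionals keep sub-Gaussian tails under the weight $F_n/Z_n$, and the usual
chaining bounds apply. For instance, fix $H'\in(\frac12,H)$. The event that the
$H'$-H\"older seminorm of $Y_t$ on a small interval $[r_0,1]$ exceeds $\log n$ is
negligible.

Near $r=1$ the infimum plays no role, for the same reason as in \cite{DK}. By
\eqref{eq:slopes}, $D(r)\ge c(1-r)$ on $[r_0,1]$. Outside a negligible event, the
infimum of $Y_t-\ell_t+nD$ over $[r_0,1]$ therefore differs from its value at $1$ by at
most
\[
\sup_{v\ge0}\big(v^{H'}\log n-cnv\big)=o(1/n).
\]
Outside any neighborhood of its zeros, $D(r)\ge c(1+|r|)$. By Borell's inequality, a
violation of the constraint there is negligible.

Fix $x$, and first let $c_1\ne c^*$. Up to $O(n^{-j}Z_n)$, the expectation in
\eqref{eq:CM} for $\mathcal B=E_t$ lies between two expressions of the form
\begin{equation}\label{eq:atom}
\EE\big[F_n(Y-\ell_t)\,e^{-n\theta(Y(1)-\ell_t(1))};\ Y(1)-\ell_t(1)>y_n\big],
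\qquad y_n=o(1/n).
\end{equation}
By concavity, the limit in Lemma~\ref{lem:main}(ii) is locally uniform on
finite-dimensional spaces of shifts. So $Z_n(-\ell_t)/Z_n$ has a positive limit. Under
the probability measure proportional to $F_n(Y-\ell_t)\,d\PP$, the Laplace transform of
$Y(1)$ is
\[
e^{\lambda^2\omega/2}\,Z_n\big(\lambda\Cov(Y(1),Y(\cdot))-\ell_t\big)\big/Z_n(-\ell_t).
\]
It converges to a Gaussian Laplace transform. The laws of $Y(1)$ have a fixed
nondegenerate Gaussian convolution factor, so their densities converge uniformly to a
Gaussian density. Hence \eqref{eq:atom} is asymptotic to a positive multiple of $Z_n/n$,
and
\begin{equation}\label{eq:phi}
\PP(E_t)/\pi_n\to\phi(x)\in(0,\infty).
\end{equation}

If $c_1>c^*$, then $\ell(1)=0$ and $\theta=A/\omega$. With $z=nA/\sqrt\omega$ as in
\eqref{eq:HP}, the computation gives
\begin{equation}\label{eq:phi1}
\PP(E_t)\sim\Psi(z)\,e^{-IH(1-H)x^2}.
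\end{equation}
If $c_1=c^*$, the infimum of $Y-\ell_t+nD$ over a neighborhood of $r_H$ converges
pathwise to $Y(r_H)-x\ell(r_H)$. Conditioning on $Y(1)$, we obtain \eqref{eq:phi} and
\eqref{eq:phi1} with the additional factor
\begin{equation}\label{eq:phi2}
\PP\big(Y(r_H)>x\ell(r_H)\mid Y(1)=0\big).
\end{equation}

\subsection{The supremum factor}
We show that, with $|\nu|=A/V$,
\begin{equation}\label{eq:sup}
\PP(Q>u)\sim\mathcal H^{\sup}_{B_H}\Big(\sqrt{\omega/2}\,|\nu|\,n\Big)^{1/H}
\frac1{t_*}\int_{\mathcal I_n}\PP(E_t)\,dt .
\end{equation}
By \eqref{eq:dom} and \eqref{eq:phi}, the right-hand side is of order $n^{1/H-1}\pi_n$.

Take a grid in $[1/t_0,t_0]$ that contains the ends of $\mathcal I_n$ and whose mesh is a
large negative power of $n$. Outside an event of probability $O(e^{-n^3})$, the
inequality $Y_t\ge nb_t$ on $J\cup\{1\}$ implies $\hat E_{t'}$ at the grid points $t'$
adjacent to $t$. So a union over $t$ costs at most a power of $n$. By \eqref{eq:dom} we
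may restrict $t$ to $\mathcal I_n$. By \eqref{eq:negl} we may discard any event
$\mathcal B$ for which the events $\mathcal B^t$ are negligible.

Next we split off the rough part of $X$ near $t_*$. Let $\chi$ be a suitably normalized
smooth function supported in $[-\frac12,\frac12]$, and let $\mathcal W$ be a white noise
on $\RR\times(0,\infty)$. Then we can write
\[
B_H(t)=\int y^{H-1}\big(\chi((t-v)/y)-\chi(-v/y)\big)\,\mathcal W(dv,dy),
\]
and likewise for $\tilde B_H$. For a small fixed $\eta>0$, let $S$ be the part of $X$
that comes from $\{y\le\eta,\ |v-t_*|\le\eta\}$, and let $R=X-S$. On
$[t_*-\eta/2,t_*+\eta/2]$ the process $R$ is smooth, and $S$ is stationary, with
variance $v_0>0$ and $\EE(S(t)-S(t'))^2=\omega|t-t'|^{2H}+O(|t-t'|^2)$.

Let $Q_1'$ be the supremum that defines $Q_1$, restricted to $|t'-t_*|\ge2\eta$. Put
\[
\psi(t)=n(1+c_2t)+Q_1'-R(t).
\]
The function $\psi$ is independent of $S$. On $\{Q_1=Q_1'\}$ we have
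$E_t=\{S(t)>\psi(t)\}$. In any case, for $t\in\mathcal I_n$, the inequality
$S(t)>\psi(t)$ implies $Y_t\ge nb_t$ on $J\cup\{1\}$. Let $\theta_1=|\nu|t_*^{-H}$ and
\[
\mathcal G=\Big\{\Big|\frac{\psi}{n\theta_1v_0}-1\Big|\le\frac1{\log n}
\text{ and }|\psi'|\le\log^2n\text{ on }\mathcal I_n\Big\}.
\]

We check that $\mathcal B=\mathcal G^c\cup\{Q_1\ne Q_1'\}$ can be discarded. For
$t=t_*$ the shift in \eqref{eq:CM} has the following effects.
\begin{itemize}
\item It turns $B_H(t')-nc_1t'$ into $B_H(t')-nt_*^HD(1-t'/t_*)$. Recall that $D\ge0$ and
$D(0)>0$.
\item It adds to $X$ a function with value $n(1+c_2t_*)$ at $t_*$. The slope of this
function at $t_*$ is $nt_*^{H-1}(f'(0)+Hf(0))$, which equals $nc_2$ by
\eqref{eq:slopes}.
\item It adds to $S$ the function $n\theta_1\Cov(S(\cdot),S(t_*))$, which has value
$n\theta_1v_0$ and slope zero at $t_*$.
\end{itemize}
The shift of $R(t')$ is $n$ times a smooth function of $(t,t')$ near $(t_*,t_*)$. So for
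$t,t'\in\mathcal I_n$ it equals $n(1+c_2t'-\theta_1v_0)+O(\log n)$, and its slope is
$nc_2+O(\log n)$. The shift of $B_H(t')$ differs from the one for $t=t_*$ by
$O((1+t')\log n)$.

Therefore $\mathcal B^t$ requires one of two things. Either one of $\sup|B_H(t')|/(1+t')$
and $\sup_{\mathcal I_n}|R|$ exceeds $cn/\log n$, or $\sup_{\mathcal I_n}|R'|>\log n$.
These events are negligible, of the first and of the second kind respectively.

It remains to show that, uniformly on $\mathcal G$,
\begin{equation}\label{eq:Pick}
\PP\big(\exists t\in\mathcal I_n:S(t)>\psi(t)\,\big|\,\psi\big)\sim
\mathcal H^{\sup}_{B_H}\Big(\sqrt{\omega/2}\,\theta_1n\Big)^{1/H}
\int_{\mathcal I_n}\Psi\big(\psi(t)/\sqrt{v_0}\big)\,dt .
\end{equation}
This is a moving-boundary form of Pickands' theorem (cf.\ \cite{Cuz}). For a stationary
Gaussian process with unit variance and correlation $1-|t|^{2H}(1+o(1))$, Pickands'
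theorem says that the maximum over $[0,\Delta]$ exceeds $y\to\infty$ with probability
$(1+o(1))\mathcal H^{\sup}_{B_H}\Delta y^{1/H}\Psi(y)$. It remains valid when
$\Delta\to0$ with $\Delta y^{1/H}\to\infty$; see \cite[Theorem D.2]{Pit}.

Choose $\varepsilon$ with $1+2\varepsilon<1/H$, and cut $\mathcal I_n$ into equal blocks
of length about $n^{-1-\varepsilon}$. On each block $\psi$ varies by $o(1/n)$. Summing
Pickands' formula over the blocks gives the upper bound in \eqref{eq:Pick}.

For the lower bound, shorten each block by $n^{-1-2\varepsilon}$. This does not change
the asymptotics of the sum. For $t,t'$ in different shortened blocks,
$\Var(S(t)+S(t'))\le4v_0-cn^{-2H(1+2\varepsilon)}$. By a union bound over a polynomially
fine grid, the sum of the probabilities of crossing in two different blocks is at most
\[
n^C\exp\big(-cn^{2-2H(1+2\varepsilon)}\big)\,
\Psi\big(\min\nolimits_{\mathcal I_n}\psi/\sqrt{v_0}\big).
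\]
This is of smaller order than the largest term of the single sum. Bonferroni's
inequality gives \eqref{eq:Pick}. Taking expectations over $\mathcal G$ and using
\eqref{eq:negl} once more, we obtain \eqref{eq:sup}.

\subsection{Derivation of the asymptotics}
By \eqref{eq:sup}, \eqref{eq:dom}, \eqref{eq:phi} and dominated convergence,
\[
\PP(Q>u)\sim\mathcal H^{\sup}_{B_H}\Big(\sqrt{\omega/2}\,|\nu|\Big)^{1/H}\,
n^{\frac1H-2}\,Z_n\,e^{-In^2}\int_\RR\phi(x)\,dx .
\]
If $c_1>c^*$, then $\sqrt\omega\,|\nu|n=z$ and $2In^2=z^2$. Inserting \eqref{eq:phi1}
gives the right-hand side of \eqref{eq:HP}, which proves (i).

If $c_1=c^*$, the values of \eqref{eq:phi2} at $x$ and $-x$ add up to one. So the
integral is halved, which proves (ii).

If $c_1<c^*$, Lemma~\ref{lem:main}(i) gives
$Z_n\sim C_0n^{-(2H+1)^2/12}\exp(-Kn^{1/(1+H)})$. Since $n=u^{1-H}$, this proves (iii).
\qed

\end{document}
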